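\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact and global threshold for the photonic band-gap inhibition of spatial instabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when an intracavity photonic crystal suppresses signals of arbitrary amplitude in a degenerate optical parametric oscillator. For any bounded modulation of the signal detuning the linear threshold is exactly $E_{th}=\sqrt{1+d^2}$, where $d$ is the distance to the nearest band. For the singly resonant oscillator we then construct a nonlocal Lyapunov functional. Under explicit conditions, in one and two transverse dimensions, it proves that every initial field decays exponentially for all pumps below $E_{th}$. No modes are truncated and the estimates do not depend on the system size. The result covers, at every negative detuning, the sinusoidal crystal previously treated by coupled-mode theory. For general one-dimensional crystals our condition is optimal up to a constant factor: beyond it we construct crystals that sustain stationary patterns below the linear threshold. We also unfold the co-dimension two point at the middle of the band-gap of a shallow sinusoidal crystal.
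\end{abstract}

\maketitle

\section{Introduction}

A periodic refractive index opens gaps in the spectrum of light \cite{Joannopoulos}. Inside a broad-area nonlinear cavity, such a photonic crystal (PC) can remove the transverse modes that would otherwise grow into a pattern. This inhibition was predicted for a Kerr cavity by Gomila, Zambrini and Oppo \cite{PRL} and was later confirmed in two experiments \cite{Terhalle,Marsal}.

The analytical theory is due to Gomila and Oppo \cite{GO}. They considered a degenerate optical parametric oscillator (DOPO) with a weak sinusoidal modulation in one dimension. Keeping two coupled waves, they obtained approximate expressions for the linear threshold and for the width of the inhibited region. They left open the two-dimensional problem and the co-dimension two point at the middle of the gap. Later work included a modulated pump detuning and quantum fluctuations, using simulations and few-mode linearizations \cite{deCastro,GarciaMarch}; for a modulated signal detuning it recovers the mid-gap threshold of \cite{GO}. Threshold shifts in PC microresonators have recently been studied numerically \cite{Lobanov}.

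The analytical thresholds above refer to infinitesimal perturbations. They do not exclude a pattern or a soliton of finite amplitude in the inhibited region, and intracavity PCs are known to be able to create subcritical structures \cite{GO2}. The balance of signal power gives no information here, since it guarantees decay only below the threshold of the cavity without PC. The same difficulty is familiar in shear flows, where computer-assisted Lyapunov functionals have recently extended global stability part of the way beyond the energy limit \cite{Fuentes,Darrow}. We know of no earlier proof that a band-gap raises the threshold against finite perturbations.

In this paper we prove that it does in the singly resonant DOPO, and that under explicit conditions all signals are suppressed up to the exact linear threshold. We first obtain that threshold for an arbitrary modulation. This step is elementary, being the usual DOPO threshold \cite{OBL} applied to each mode of the crystal. We then add to the signal power a cross term containing the Green function of the PC. Corrections of this general kind are used in control theory \cite{Zames} and in kinetic theory \cite{DMS}. The particular one used here is optimal for the linear dynamics and is still dominated by the nonlinear losses. We apply it to arbitrary profiles in one and two dimensions and to the crystal of \cite{GO}. Finally, we derive amplitude equations at the middle of the gap. They unfold the co-dimension two point and show that our one-dimensional condition can be improved only by a constant factor.

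\section{Models}

We use the mean field models of \cite{GO}, in one or two transverse dimensions. The signal $A$ of the singly resonant DOPO (SRDOPO) obeys
\begin{equation}
\label{SR}
\partial_t A=-A-iHA+EA^*-|A|^2A,\qquad H=-\nabla^2+\Delta+V .
\end{equation}
Here $E\ge0$ is the pump, $\Delta\le0$ is the detuning, and the real function $V$ describes the PC. We only assume $|V|\le V_0$, so defects and disorder are allowed. The crystal of \cite{GO} is
\begin{equation}
\label{cosine}
V(x)=2\alpha\cos(k_{pc}x),
\end{equation}
with $\alpha=0.5$ and $k_{pc}=2$ in the examples given there. In the doubly resonant case (DRDOPO) the pump field $B$ is also a dynamical variable:
\begin{equation}
\label{DR}
\partial_t B=\Gamma(-B+E-A^2)+\tfrac{i}{2}\nabla^2B,\qquad
\partial_t A=-A-iHA+BA^* .
\end{equation}

Let $\sigma(H)$ be the spectrum of $H$ in the infinite system, and define
\begin{equation}
d={\rm dist}\,(0,\sigma(H)).
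\end{equation}
For a periodic crystal $d$ is the distance from $-\Delta$ to the nearest band of $-\nabla^2+V$. Zero belongs to the spectrum of $H-V$, so $d\le V_0$.

We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $(f,g)=\int fg$ for real functions. Fields are either square integrable in the infinite system or, for a periodic crystal, satisfy periodic boundary conditions in a box containing any number of cells.

Initial fields with two square integrable derivatives give solutions of (\ref{SR}) with the same regularity for all times, which justifies the calculations below. Indeed, local existence is standard. Since $|A|^2A$ is a monotone map, $\|A\|$ and $\|\partial_tA\|$ grow at most exponentially. The scalar product of (\ref{SR}) with $iA$ then bounds $\|\nabla A\|$, hence $\|A\|_6$, and the equation itself bounds $\|HA\|$. Monotonicity also makes the flow continuous in $L^2$, so our decay estimates extend to all initial fields of finite power.

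\section{Linear stability analysis with arbitrary media: exact threshold}

Linearizing around $A=0$, $B=E$, the pump perturbation in (\ref{DR}) decouples and decays. With $A=u+iw$, both models give
\begin{equation}
\label{lin}
\partial_t\begin{pmatrix}u\\ w\end{pmatrix}={\mathcal L}(H)\begin{pmatrix}u\\ w\end{pmatrix},\qquad
{\mathcal L}(h)=\begin{pmatrix}E-1&h\\-h&-E-1\end{pmatrix}.
\end{equation}
Only the self-adjoint operator $H$ appears. By the spectral theorem, the norm of the propagator is therefore the supremum of $\|e^{t{\mathcal L}(h)}\|$ over $h\in\sigma(H)$. Since $({\mathcal L}+1)^2=\omega^2$ with $\omega=\sqrt{E^2-h^2}$,
\begin{equation}
\label{prop}
e^{t{\mathcal L}(h)}=e^{-t}\left[\cosh\omega t+({\mathcal L}+1)\frac{\sinh\omega t}{\omega}\right].
\end{equation}
The matrix $({\mathcal L}+1)/\omega$ stays bounded as $|h|\to\infty$. The norm of the propagator thus lies between $e^{\lambda t}$ and $C(1+t)e^{\lambda t}$, with $\lambda=-1+{\rm Re}\sqrt{E^2-d^2}$. The linear threshold of both models is
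\begin{equation}
\label{Eth}
E_{th}=\sqrt{1+d^2}.
\end{equation}
Inside the bands $E_{th}=1$ exactly. In an infinite system the spatial harmonics therefore do not raise the threshold there, contrary to the suggestion in \cite{GO}.

For the crystal (\ref{cosine}), let $k_B=k_{pc}/2$ and $q=\alpha/k_B^2$. The band edges are $k_B^2a_n(q)$ and $k_B^2b_n(q)$, where $a_n$ and $b_n$ are the Mathieu characteristic values \cite{DLMF}. For $E\ge1$, the range of inhibited detunings in the first gap has width
\begin{equation}
\label{width}
g=k_B^2(a_1-b_1)-2\sqrt{E^2-1}
=2\alpha\left[1-\frac{q^2}{64}+O(q^4)\right]-2\sqrt{E^2-1}
\end{equation}
as long as this is positive, and its center is at $\Delta=-k_B^2[1-q^2/8+O(q^4)]$. The formulas of \cite{GO} are the leading terms.

\section{Nonlinear stability analysis: global inhibition of pattern formation}

From now on we consider the SRDOPO. We define the global threshold $E_g$ as the largest number such that, for each $E<E_g$, there are $C,\gamma>0$ with $\|A(t)\|\le Ce^{-\gamma t}\|A(0)\|$ for every initial field in the infinite system. The limit of small fields gives $E_g\le E_{th}$. The power balance
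\begin{equation}
\label{power}
\frac{d}{dt}\frac{\|A\|^2}{2}=-\|A\|^2+E\left(\|u\|^2-\|w\|^2\right)-\|A\|_4^4
\end{equation}
gives $E_g\ge1$, which settles the case $d=0$. It gives nothing more, because for $E>1$ the power of a weak real field initially grows, whatever the crystal. In the rest of this section $d>0$.

\subsection{Lyapunov functional}

Let $R=H^{-1}$ and let $G_y$ be the Green function, $HG_y=\delta_y$. It is real and symmetric in its two arguments, and it decays exponentially \cite{CT}. Define
\begin{equation}
\Lambda=\sup_y\|G_y\|_1 .
\end{equation}
The norm of $R$ is at most $1/d$ in $L^2$ and at most $\Lambda$ in $L^\infty$. By the Riesz--Thorin theorem its norm in $L^4$ is at most the geometric mean of these:
\begin{equation}
\label{RT}
\|RA\|_4\le\sqrt{\Lambda/d}\;\|A\|_4 .
\end{equation}
The same bounds hold in a periodic box. There the spectrum is a subset of $\sigma(H)$, and $R$ is the same kernel acting on the periodically extended field.

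Consider the functional
\begin{equation}
\label{V}
{\mathcal V}=\tfrac12\|A\|^2+\beta\,(u,Rw),\qquad\beta\ge0 .
\end{equation}
Equation (\ref{SR}) is (\ref{lin}) with the added terms $-|A|^2u$ and $-|A|^2w$. Hence
\begin{equation}
\frac{d}{dt}(u,Rw)=-2(u,Rw)-\|u\|^2+\|w\|^2-\int|A|^2\,{\rm Im}(A\,RA),
\end{equation}
where we used $uRw+wRu={\rm Im}(A\,RA)$. Combining this with (\ref{power}),
\begin{equation}
\dot{\mathcal V}=-\|A\|^2+(E-\beta)\left(\|u\|^2-\|w\|^2\right)-2\beta(u,Rw)
-\|A\|_4^4-\beta\int|A|^2\,{\rm Im}(A\,RA).
\end{equation}
We have $|(u,Rw)|\le\|u\|\|w\|/d$, and the vector $(\|u\|^2-\|w\|^2,\,2\|u\|\|w\|)$ has length $\|A\|^2$. The modulus of the last integral is at most $\|A\|_4^3\|RA\|_4$. The Cauchy--Schwarz inequality and (\ref{RT}) then give
\begin{equation}
\label{key}
\dot{\mathcal V}\le-\left[1-\sqrt{(E-\beta)^2+\beta^2/d^2}\right]\|A\|^2
-\left[1-\beta\sqrt{\Lambda/d}\right]\|A\|_4^4 .
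\end{equation}

We now choose
\begin{equation}
\label{choice}
\beta_0=\min\left(\frac{d^2}{E_{th}},\sqrt{\frac{d}{\Lambda}}\right),\qquad
E_*=\beta_0+\sqrt{1-\frac{\beta_0^2}{d^2}},\qquad
\beta=\frac{E}{E_*}\beta_0 ,
\end{equation}
and set $\theta=\beta_0\sqrt{\Lambda/d}\le1$. Inequality (\ref{key}) becomes
\begin{equation}
\label{key2}
\dot{\mathcal V}\le-\left(1-\frac{E}{E_*}\right)\|A\|^2-\left(1-\frac{\theta E}{E_*}\right)\|A\|_4^4 .
\end{equation}
For $E\le E_*$ the ratio $2{\mathcal V}/\|A\|^2$ lies between $1-\beta_0/d>0$ and $1+\beta_0/d<2$. Hence $\dot{\mathcal V}\le-(1-E/E_*){\mathcal V}$, and $E_g\ge E_*$.

As $\beta_0$ goes from $0$ to $d^2/E_{th}$, $E_*$ increases from $1$ to $E_{th}$. We show below that $\Lambda$ is finite, so \emph{every gap of every crystal raises the global threshold strictly above $1$}. Moreover, the minimum in (\ref{choice}) equals $d^2/E_{th}$ when
\begin{equation}
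\label{crit}
d^3\Lambda\le1+d^2 .
\end{equation}
In that case $(d+\beta_0)/(d-\beta_0)=(E_{th}+d)^2$, and we arrive at our main result. \emph{If (\ref{crit}) holds, then $E_g=E_{th}$, and for $E<E_{th}$ every solution of (\ref{SR}) satisfies}
\begin{equation}
\label{main}
\|A(t)\|\le(E_{th}+d)\,\exp\left[-\frac{E_{th}-E}{2E_{th}}\,t\right]\|A(0)\| ,
\end{equation}
\emph{in the infinite system and in periodic boxes of any size.} This excludes periodic patterns, solitons and sustained oscillations below threshold.

If (\ref{crit}) is strict, then $\theta<1$ and (\ref{key2}) also controls the signal above threshold. In a periodic box $\|A\|$ remains bounded by (\ref{power}), and so does ${\mathcal V}$. We average (\ref{key2}) over the box and over $0<t<T$, and use $\langle|A|^4\rangle\ge\langle|A|^2\rangle^2$. For $E_{th}\le E<E_{th}/\theta$ this gives
\begin{equation}
\label{above}
\limsup_{T\to\infty}\,\langle|A|^2\rangle\le\frac{E-E_{th}}{E_{th}-\theta E}.
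\end{equation}
The mean intensity therefore cannot jump at threshold, for any initial condition or box size.

It remains to estimate $\Lambda$. For general profiles we do so by commuting $H$ with the position, a known route to $L^p$ bounds \cite{JN}, keeping track of all constants.

\subsection{One transverse dimension}

Let
\begin{equation}
k^2=-\Delta,\qquad\kappa^2=k^2+V_0+d,\qquad m=\min\left[1,(V_0+d)/k^2\right],
\end{equation}
with $m=1$ if $k=0$. Then $m\kappa^2\le2(V_0+d)$. We fix $y$ and write $G=G_y$.

We first bound $\|G\|$. Let $f$ be real with $\|Hf\|=d$, so that $\|f\|\le1$. Then
\begin{equation}
\label{grad}
\|f'\|^2=(f,Hf)+\int(k^2-V)f^2\le\kappa^2,\qquad
\|f''+k^2f\|=\|Vf-Hf\|\le V_0+d .
\end{equation}
A function that vanishes at $\pm\infty$ is bounded by half the integral of the modulus of its derivative. Applying this to $f^2$ gives $f(y)^2\le\kappa$. Applying it to $f'^2+k^2f^2$, whose derivative is $2f'(f''+k^2f)$, gives $k^2f(y)^2\le\kappa(V_0+d)$. Thus $f(y)^2\le m\kappa$. Since $f(y)=(G,Hf)$ and $Hf$ is an arbitrary function of norm $d$,
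\begin{equation}
\|G\|^2\le N\equiv m\kappa/d^2 .
\end{equation}

Next we bound $X=\|G\|\|G'\|$. Away from $y$ one has $G''+k^2G=VG$, so the same argument, applied on the two sides of $y$, gives $G(y)^2\le mX$. Multiplying the identity $\|G'\|^2=G(y)+\int(k^2-V)G^2$ by $\|G\|^2/X^2$, we find
\begin{equation}
1\le\frac{N\sqrt m}{X^{3/2}}+\frac{(k^2+V_0)N^2}{X^2}.
\end{equation}
The right hand side decreases with $X$, and at $X=\kappa N$ it equals $(d+k^2+V_0)/\kappa^2=1$. Hence $X\le\kappa N\le2(V_0+d)/d^2$.

Finally, $H[(x-y)G]=-2G'$, so $\|(x-y)G\|\le2\|G'\|/d$. The Cauchy--Schwarz inequality with the weight $\ell^2+(x-y)^2$, optimized over $\ell$, gives Carlson's inequality $\|G\|_1^2\le2\pi\|G\|\,\|(x-y)G\|$. Therefore
\begin{equation}
\Lambda^2\le8\pi(V_0+d)/d^3 .
\end{equation}
By (\ref{crit}), \emph{in one dimension $E_g=E_{th}$ for any profile and any $\Delta\le0$ such that}
\begin{equation}
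\label{1D}
8\pi(V_0+d)\,d^3\le(1+d^2)^2 .
\end{equation}
Since $d\le V_0$, this holds at all negative detunings for every modulation with $V_0\le0.4$. For deeper crystals it holds in all sufficiently narrow gaps and near the edges of the others.

\subsection{Two transverse dimensions}

We keep the definition of $\kappa$, place $y$ at the origin, and again take $\|Hf\|=d$. As in (\ref{grad}), $\|\nabla f\|\le\kappa$. The operator $\nabla R$ and its adjoint therefore have norm at most $\kappa/d$. Also $\|(-\nabla^2+\kappa^2)f\|\le d+k^2+V_0+\kappa^2=2\kappa^2$. In Fourier space this gives
\begin{equation}
f(0)^2\le4\kappa^4\int\frac{d^2p}{(2\pi)^2(p^2+\kappa^2)^2}=\frac{\kappa^2}{\pi},
\end{equation}
so that $\|G\|^2\le\kappa^2/(\pi d^2)$.

Define $\ell^2=\|r^2G\|/\|G\|$, which implies $\|rG\|\le\ell\|G\|$. The identity
\begin{equation}
H(r^2G)=4G-4\nabla\cdot({\bf r}\,G)
\end{equation}
gives $\ell^2\le4/d+4\kappa\ell/d\le4/d+\ell^2/2+8\kappa^2/d^2$. As $\kappa^2\ge2d$, it follows that $\ell^2\le20\kappa^2/d^2$. Then
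\begin{equation}
\|G\|_1^2\le\int\frac{d^2r}{\ell^4+r^4}\int(\ell^4+r^4)G^2\,d^2r
=\pi^2\ell^2\|G\|^2\le\frac{20\pi\kappa^4}{d^4},
\end{equation}
and $\Lambda<8\kappa^2/d^2$. By (\ref{crit}), \emph{in two dimensions $E_g=E_{th}$ for any geometry of the crystal, provided that}
\begin{equation}
\label{2D}
8d\,(|\Delta|+V_0+d)\le1+d^2 .
\end{equation}

\subsection{Sinusoidal crystal}

The crystal of \cite{GO} has $V_0=1$, and $d$ is close to $1/2$ at the middle of its first gap. This lies outside (\ref{1D}), so we use periodicity to obtain a better estimate. We assume $0<q\le1/2$. The product $d\Lambda$ is unchanged by a rescaling of $x$, so we compute it in units where $k_B=1$:
\begin{equation}
H=-\partial_x^2+2q\cos2x-\eta,\qquad\eta=-\Delta/k_B^2 .
\end{equation}

We need some bounds on the band edges. The $\pi$-antiperiodic eigenvalues of $H+\eta$ are $a_n,b_n$ with $n$ odd, and the $\pi$-periodic ones have $n$ even. By the min-max principle, $a_0\le0$ and $a_n,b_n\ge n^2-1$. In the bases $\cos nx$ and $\sin nx$ with $n$ odd, $H+\eta$ is tridiagonal, with diagonal $(1\pm q,9,25,\dots)$ and off-diagonal elements $q$. Hence $a_1\le1+q\le3/2$ and $a_1-b_1\le2q\le1$.

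On a vector with first component $s$ and remainder of norm $s'$, the quadratic forms of these two matrices are at least
\[
(1\pm q)s^2-|s|s'+8s'^2\ge\left(1\pm q-\tfrac1{26}\right)s^2+\tfrac32s'^2 .
\]
Thus $a_1\ge25/26+q$ and $b_1\ge25/26-q>0$, and the center of the gap lies above $0.96$.

Let $b_1<\eta<a_1$, $d_1=\eta-b_1$, $d_2=a_1-\eta$, and $\varrho=d/\sqrt{d_1d_2}\le1$. Then $d\le1/2$ and $d_1d_2\le1/4$. The distance from $\eta$ to the center of the gap is at most $(1-\varrho^2)/[2(1+\varrho^2)]\le0.96(1-\varrho)$, so
\begin{equation}
\label{eta}
\eta\ge0.96\,\varrho .
\end{equation}

In this gap the Floquet multipliers are $-\mu$ and $-1/\mu$, with $0<\mu<1$. Their sum $D(\eta)$ is entire of order $1/2$, and the zeros of $D+2$ are the antiperiodic eigenvalues \cite{MW}. Hadamard's factorization, normalized by the free behavior at $\eta\to-\infty$, gives $D+2=4\prod_{n\,{\rm odd}}(a_n-\eta)(b_n-\eta)/n^4$. Therefore
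\begin{equation}
\frac{(1-\mu)^2}{4\mu}\ge d_1d_2\prod_{n=3,5,\dots}\left(1-\frac{5}{2n^2}\right)^2
=\frac49\,d_1d_2\cos^2\left(\frac{\pi}{2}\sqrt{\frac52}\right)>\frac{d_1d_2}{3.6},
\end{equation}
and
\begin{equation}
\label{mu}
d^2\left(\frac{1+\mu}{1-\mu}\right)^2\le\varrho^2(d_1d_2+3.6)\le3.85\,\varrho^2 .
\end{equation}

On the cell $y<x<y+\pi$, let $P(x)=G(x)$ and $Q(x)=G(x-\pi)$. Each step of one period away from $y$ multiplies $G$ by $-\mu$, so $\|G\|_1=\int_{\rm cell}(|P|+|Q|)/(1-\mu)$. Summing the translates of $G$ with and without alternating signs gives the antiperiodic and periodic Green functions of the cell,
\[
G_a=\frac{P-Q}{1-\mu},\qquad G_p=\frac{P+Q}{1+\mu}.
\]
Since $(|P|+|Q|)^2\le(P-Q)^2+(P+Q)^2$, we obtain
\begin{equation}
\label{cell}
\|G\|_1^2\le M_a^2+\left(\frac{1+\mu}{1-\mu}\right)^2M_p^2,\qquad
M_{a,p}^2=\pi\int_{\rm cell}G_{a,p}^2 .
\end{equation}

The number $M_a$ is the maximum of $|f(y)|$ over antiperiodic $f=\sum f_ne^{inx}$ such that $Hf$ has unit root mean square (rms). The same holds for $M_p$ with periodic $f$. The rms of $f$ is at most $1/d$ in the first case. In the second it is at most $1/\eta$, because $\eta\le3/2$ and no periodic eigenvalue lies in $(0,3)$.

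We bound the components with $|n|\le1$ by the rms of $f$. For the others we use $(n^2-\eta)f_n=(Hf-2qf\cos2x)_n$ and the Cauchy--Schwarz inequality. The sum of $(n^2-3/2)^{-2}$ is less than $0.21^2$ over odd $|n|\ge3$, and less than $0.58^2$ over even $|n|\ge2$. Hence
\begin{equation}
M_a\le\frac{\sqrt2}{d}+0.21\left(1+\frac1d\right)<\frac{\sqrt3}{d},\qquad
M_p\le\frac1\eta+0.58\left(1+\frac1\eta\right)<\frac{2.23}{\varrho},
\end{equation}
where we used $d\le1/2$ and (\ref{eta}). With (\ref{mu}) and (\ref{cell}), throughout the first gap
\begin{equation}
(d\Lambda)^2\le3+3.85\times2.23^2<25 .
\end{equation}
In the original units $d\le\alpha$. If $\alpha\le1/2$, then $d^3\Lambda<5d^2\le1+d^2$, which is (\ref{crit}).

The higher gaps have $\eta=p^2\ge3$. In scaled units take the Bloch trial function
\[
\psi=e^{ipx}\left(1+c_+e^{2ix}+c_-e^{-2ix}\right),\qquad c_\pm=-\frac{q}{4\pm4p}.
\]
It satisfies $H\psi=2q(\psi-e^{ipx})\cos2x$, and its rms is at least one. Thus $d\le2q(c_+^2+c_-^2)^{1/2}<0.36q$. In the original units $d<0.18$ and $V_0\le1$, so (\ref{1D}) holds strictly. The gap below $a_0$ does not occur for $\Delta\le0$.

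We conclude that \emph{for the crystal (\ref{cosine}) with}
\begin{equation}
\label{range}
\alpha\le\min\left(1/2,\;k_{pc}^2/8\right),
\end{equation}
\emph{one has $E_g=E_{th}$ at every negative detuning, and (\ref{main}) and (\ref{above}) hold in all the gaps.} This includes $\alpha=0.5$, $k_{pc}=2$. For these crystals Eq.~(\ref{width}) is the exact width of the region in which signals of every amplitude are suppressed.

\section{Weakly nonlinear analysis: the middle of the band-gap}

We now consider a periodic one-dimensional crystal near $E=E_{th}$, with $-\Delta$ near the center of a gap of half-width $d$. In a box of two periods the gap edges are simple eigenvalues. Their real eigenfunctions $\phi_\pm$ have the same Floquet multiplier, equal to $1$ or $-1$ \cite{MW}. Write $H\phi_\pm=h_\pm\phi_\pm$, with $h_\pm=\pm d$ at the center.

The growth rates $\lambda_\pm=-1+(E^2-h_\pm^2)^{1/2}$ vanish together at the critical point. There $\partial_E\lambda_\pm=E_{th}$ and $\partial_\Delta\lambda_\pm=\mp d$, so $(\lambda_+,\lambda_-)$ can replace $(E,\Delta)$ as parameters. The right and left null vectors of ${\mathcal L}(\pm d)$ are $(1,\mp\tau)$ and $(1,\pm\tau)$, with $\tau=d/(E_{th}+1)<1$. A critical field is therefore
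\begin{equation}
A=u-i\tau\tilde u,\qquad u=z_+\phi_++z_-\phi_-,\qquad\tilde u=z_+\phi_+-z_-\phi_- ,
\end{equation}
with real amplitudes $z_\pm$.

By (\ref{prop}), all other modes decay at a uniform exponential rate. The nonlinearity is odd, and smooth in the space of fields with one square integrable derivative. Under these conditions the center manifold theorem \cite{Carr} reduces the small solutions, including their stability, to two equations. Projecting on the left null vectors gives
\begin{equation}
\label{amp}
\dot z_\pm=\lambda_\pm z_\pm-
\frac{\int(u^2+\tau^2\tilde u^2)(u\mp\tau^2\tilde u)\phi_\pm}{(1-\tau^2)\int\phi_\pm^2}
+O\left(|z|^5+|\lambda||z|^3\right).
\end{equation}

\subsection{Sinusoidal crystal}

In the first gap of (\ref{cosine}), $\phi_+$ is even and $\phi_-$ is odd. With the normalization $\int\phi_\pm^2=1$, Eq.~(\ref{amp}) becomes, to cubic order,
\begin{equation}
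\label{ampsym}
\dot z_\pm=z_\pm\left[\lambda_\pm-(1+\tau^2)\left(I_\pm z_\pm^2+3Jz_\mp^2\right)\right],\qquad
I_\pm=\int\phi_\pm^4,\quad J=\int\phi_+^2\phi_-^2 .
\end{equation}
The outcome depends on whether $9J^2/(I_+I_-)$ is larger or smaller than one. For the coupled-mode functions $\cos x$ and $\sin x$ (in units $k_B=1$) it equals one, so that approximation is degenerate.

The ratio does not depend on normalization, and we can evaluate it with the Mathieu expansions \cite{DLMF}
\begin{align}
\phi_+&=\cos x-\left(\frac q8+\frac{q^2}{64}\right)\cos3x+\frac{q^2}{192}\cos5x+O(q^3),\nonumber\\
\phi_-&=\sin x-\left(\frac q8-\frac{q^2}{64}\right)\sin3x+\frac{q^2}{192}\sin5x+O(q^3).
\end{align}
To second order, the means of $\phi_\pm^4$ and $\phi_+^2\phi_-^2$ are $\frac38(1\mp q/6+q^2/24)$ and $\frac18(1+q^2/8)$. Hence
\begin{equation}
\frac{9J^2}{I_+I_-}=1+\frac{7}{36}q^2+O(q^3),
\end{equation}
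which exceeds one for small $q>0$.

In (\ref{ampsym}) the pure pattern $\phi_\pm$ is stable when $\lambda_\pm>0$ and $\lambda_\mp<3J\lambda_\pm/I_\pm$. For a shallow crystal the cosine and sine patterns are thus both stable in the narrow wedge
\begin{equation}
\frac{I_-}{3J}<\frac{\lambda_-}{\lambda_+}<\frac{3J}{I_+},\qquad\lambda_+>0 .
\end{equation}
Mixed states exist only in this wedge. They are saddles, since their Jacobian determinant has the sign of $I_+I_--9J^2$. Along any ray inside the wedge all these states are hyperbolic, so they persist in the full equation close enough to the critical point. The change between the two patterns is then hysteretic.

\subsection{Asymmetric crystal}

Without reflection symmetry the two modes can cooperate. For any normalization of $\phi_\pm$, let $S=\phi_++\phi_-$ and $F=\phi_+-\phi_-$. Put $z_\pm=\pm s$ in (\ref{amp}), so that $u=sF$ and $\tilde u=sS$, and divide each equation by $z_\pm$. For each small $s\ne0$ the implicit function theorem gives a stationary solution at
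\begin{equation}
\lambda_\pm=s^2\,\frac{\int\left[F^4-\tau^4S^4\pm(1-\tau^2)FS(F^2+\tau^2S^2)\right]}
{2(1-\tau^2)\int\phi_\pm^2}+O(s^4).
\end{equation}
Both growth rates are negative if
\begin{equation}
\label{sub}
\tau^4\int S^4>\int|F|\,(|F|+|S|)^3 .
\end{equation}
Since $h_\pm$ are the points of $\sigma(H)$ closest to zero, the pattern then exists at a pump $E<E_{th}$.

We construct a crystal satisfying (\ref{sub}) by coupling a narrow and a wide waveguide. Below, $\epsilon$ is small, and $c$ and $C$ denote positive absolute constants. Let $x_1=\pi/2+\frac12\ln(1/\epsilon)$ and $x_2=x_1+1/\epsilon$. Set $W=-1$ on $[0,\pi/2]$ and on $[x_1,x_2]$, and $W=1$ elsewhere.

Below $1$, the spectrum of $-\partial_x^2+W$ consists of simple eigenvalues. Take the trial function $\chi(\epsilon(x-x_1))e^{i\sqrt{1+h}\,x}$, with a fixed smooth $\chi$ supported in $(0,1)$. It shows that there is an eigenvalue within $C\epsilon$ of every $h\in[0,1/2]$. We can therefore choose two consecutive eigenvalues $0<e_-<e_+\le C\epsilon$. Let $\delta=e_+-e_-$.

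Let $\psi_h$ solve $-\psi''+W\psi=h\psi$, with $\psi_h=e^{\nu x}$ for $x<0$ and $\nu=\sqrt{1-h}$. The eigenfunctions are $\phi_\pm=\psi_{e_\pm}$. Between the guides $\psi_h=c_1(h)e^{-\nu\xi}+c_2(h)e^{\nu\xi}$, where $\xi=x-\pi/2$ and $c_{1,2}$ are smooth and independent of $\epsilon$. Since $\psi_0=\cos x+\sin x$ in the narrow guide, $c_2(0)=0$.

Between the guides $\epsilon e^{\xi}\le e^{-\xi}$. For $0\le h\le C\epsilon$ this gives $|\psi_h|\le Ce^{-\xi}$ and $|\partial_h\psi_h|\le Ce^{\xi}$, and likewise for the $x$ derivatives. Continuing with trigonometric functions over the length $1/\epsilon$ gives $|\psi_h|\le C\sqrt\epsilon$ and $|\partial_h\psi_h|\le C/\sqrt\epsilon$ in the wide guide. Beyond it the eigenfunctions decay exponentially. Up to a factor $C$ we thus have the bounds
\begin{equation}
\begin{array}{c|cccc}
 &\;x<\pi/2\;&\;\pi/2<x<x_1\;&\;x_1<x<x_2\;&x>x_2\\ \hline
|S|&e^{x/2}&e^{-\xi}&\sqrt\epsilon&\sqrt\epsilon\,e^{-(x-x_2)/2}\\
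|F|&\delta e^{x/2}&\delta e^{\xi}&\delta/\sqrt\epsilon&\sqrt\epsilon\,e^{-(x-x_2)/2}
\end{array}
\end{equation}

Since $\delta\le C\epsilon$, the right hand side of (\ref{sub}) is at most $C\epsilon$. In the narrow guide $S\to2\psi_0$ as $\epsilon\to0$, so $\int S^4\ge c$ and $\|S\|\ge c$. Hence (\ref{sub}) holds for $\epsilon=c_0\tau^4$, with $c_0$ a small absolute constant. The bounds also give $\|F\|^2\le C(\delta^2/\epsilon^2+\epsilon)$, while orthogonality of $\phi_\pm$ gives $\|F\|=\|S\|$. Therefore $\delta\ge c\epsilon$.

We now fix $\epsilon$ and repeat the pair of guides with a large period $L$, obtaining a profile $W_L$. Let $T(h)$ be the transfer matrix across one pair in the basis $e^{\pm\nu x}$. The zeros of $T_{11}$ are the eigenvalues above, and the bands are given by $|T_{11}e^{\nu L}+T_{22}e^{-\nu L}|\le2$. For large $L$, any fixed compact subinterval of $(e_-,e_+)$ is thus free of bands. Truncating $\phi_\pm$ shows that there is spectrum arbitrarily near $e_\pm$. The crystal therefore has a gap whose edges $e_\pm^L$ tend to $e_\pm$.

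Normalize the edge modes so that the coefficient of $e^{\nu x}$ to the left of the pair is one. By the Floquet condition, the exponentials that grow away from the pair then have coefficients $O(e^{-\nu L})$. On the cell $|x|\le L/2$ the edge modes thus converge to $\phi_\pm$ in $L^4$, and (\ref{sub}) remains true for large $L$.

Finally we rescale to the prescribed half-width $d$:
\begin{equation}
V(x)=K^2W_L(Kx),\qquad\Delta=-K^2\,\frac{e_+^L+e_-^L}{2}<0,\qquad K^2=\frac{2d}{e_+^L-e_-^L}.
\end{equation}
This preserves (\ref{sub}). The amplitude of the modulation is $K^2\le Cd/\tau^4\le16C(1+d^2)^2/d^3$. We have proved that \emph{there is an absolute constant $C_0$ such that, whenever}
\begin{equation}
\label{fail}
V_0\,d^3\ge C_0(1+d^2)^2,
\end{equation}
\emph{some periodic crystal with $|V|\le V_0$ has a gap of half-width $d$ and sustains stationary patterns below the linear threshold, at detunings arbitrarily close to the center of that gap.}

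Conversely, (\ref{1D}) excludes such patterns for all crystals when $V_0d^3\le(1+d^2)^2/16\pi$. As a condition on $V_0$ and $d$, (\ref{1D}) is therefore optimal up to a constant factor.

\section{Conclusions}

The linear threshold of a DOPO with a modulated signal detuning is $\sqrt{1+d^2}$ for every profile. In the singly resonant oscillator any gap also raises the threshold against perturbations of arbitrary size. The two thresholds coincide under the conditions (\ref{1D}) in one dimension, (\ref{2D}) in two dimensions, and (\ref{range}) for sinusoidal crystals. In these cases the band structure alone determines the pump at which a signal can first be sustained. Some restriction is necessary, since asymmetric crystals in the range (\ref{fail}) have patterns below the linear threshold. At the middle of the gap of a shallow sinusoidal crystal, the harmonics neglected in coupled-mode theory make the sine and cosine patterns bistable.

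Our nonlinear results rely on the local cubic losses of the SRDOPO and do not cover the doubly resonant model. We have not decided whether the two thresholds coincide for sinusoidal crystals of arbitrary depth, nor whether the two-dimensional condition is optimal.

\end{document}
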